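\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1:} }{~\hfill$\blacksquare$\par\medskip}

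\begin{document}
\title[Manifolds of OT type over homogeneous domains]{Compact complex manifolds of Oeljeklaus--Toma type over arbitrary bounded homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Oeljeklaus--Toma manifold is a compact quotient of the convex domain $\H^s\times\C^t$ by a solvable group of affine transformations. We determine which domains can take the place of $\H^s$: up to biholomorphism, they are exactly the bounded homogeneous domains. In particular every bounded homogeneous domain, symmetric or not, has a compact quotient after multiplication by a vector space. The quotients we construct contain no hypersurface, and finitely many underlying solvmanifolds suffice for all domains of a given dimension.
\end{abstract}
\subjclass[2020]{32J18, 32M10, 32Q30, 22E40}
\maketitle

\section{Introduction}

\noindent We say that a compact complex manifold is \emph{of OT type} if it is the quotient of a convex domain $\Omega\subset\C^m$ by a solvable group of complex affine transformations acting freely and properly discontinuously. Such a domain splits as $\Omega=D\times\C^t$, where $D$ is biholomorphic to a bounded domain. We call $D$ the \emph{hyperbolic factor}. For a torus it is a point, and for an Inoue surface \cite{In} it is the upper half-plane $\H$. For the manifolds attached by Oeljeklaus and Toma \cite{OT} to a number field with $s$ real places, it is $\H^s$.

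Battisti and Oeljeklaus \cite{BO} proved that OT-manifolds contain no hypersurface, after Ornea and Verbitsky \cite{OV} had treated fields with one complex place. Other relatives of the Inoue surfaces have been found since, see \cite{EP}, \cite{MO}, \cite{Pe}, \cite{CZ}, and \cite{FZ} for a Riemannian analogue. In all the examples of OT type known to us the hyperbolic factor is a product of half-planes, and one may ask how far the phenomenon discovered by Inoue extends.

Several theorems suggest a restrictive answer. A bounded homogeneous domain has a compact quotient if and only if it is symmetric \cite{Ha}, \cite{Bo}. A convex domain without complex lines which covers a compact manifold is symmetric \cite{Fr}. The bounded factor of a semialgebraic universal cover of a projective variety is symmetric too, according to a conjecture of Koll\'ar and Pardon \cite{KP} proved in the preprint \cite{OAI}. Finally, by results of Kaimanovich and Lin (see \cite{LZ}), all bounded holomorphic functions are constant on a polycyclic covering of a compact K\"ahler manifold, and on a nilpotent covering of any compact complex manifold.

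We answer the question completely, and the class of domains obtained is much larger than that of symmetric domains.

\medskip
\noindent\textbf{Theorem~\ref{classification}.} \emph{A complex manifold is biholomorphic to the hyperbolic factor of a manifold of OT type if and only if it is biholomorphic to a bounded homogeneous domain.}
\medskip

The main part is the existence statement. It comes with an analogue of the theorem of Battisti and Oeljeklaus.

\medskip
\noindent\textbf{Theorems~\ref{existence} and \ref{nohyp}.} \emph{Let $D$ be a bounded homogeneous domain of dimension $n\geqslant1$. For some $t$, the product $D\times\C^t$ is the universal cover of a compact complex manifold $X$ of OT type which contains no hypersurface. This manifold is a solvmanifold $\Gamma\backslash\cG$ with a left-invariant complex structure, and for fixed $n$ the pair $(\cG,\Gamma)$ can be taken from a finite list.}
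\medskip

The difficulty is arithmetic. From dimension $7$ on, bounded homogeneous domains occur in continuous families \cite{PS}, so that most of them cannot be defined over a number field. A lattice, on the other hand, requires rational structure constants. In the theory of Lie foliations one meets this problem by mapping a rational group onto the given one and restricting scalars, an idea going back to Haefliger and Ghys (see \cite{Me}). Here the larger group must in addition act simply transitively and holomorphically on a product $D\times\C^s$. We obtain such a group by rebuilding the Siegel realization of $D$ step by step out of projective modules. The moduli of $D$ then disappear from the group and survive only in its complex structure.

Section~\ref{prelim} collects the facts we need on convex domains and Siegel domains. The rational group is constructed in Section~\ref{rational}. In Section~\ref{manifolds} a cubic field turns it into a compact manifold, whose hypersurfaces we then study. Section~\ref{converse} proves that hyperbolic factors are homogeneous. In Section~\ref{nonsolv} we show that this fails without solvability, even in algebraic dimension zero.

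\medskip
\noindent\textbf{Theorem~\ref{tubes}.} \emph{Let $C\subset\R^n$ be an open convex cone containing no line. Suppose that a subgroup of $\mathrm{SL}_n(\Z)$ preserves $C$ and acts cocompactly on its set of rays. Then $(\R^n+iC)\times\C^n$ covers, with affine deck transformations, a compact complex manifold without hypersurfaces.}

\section{Preliminaries}\label{prelim}

\subsection{Convex domains}
Let $\Omega\subset\C^m$ be a convex domain and let $L$ be the real subspace of all $v$ with $\Omega+\R v=\Omega$. A complex complement of $L\cap iL$ gives a splitting $\Omega=D\times\C^t$, where $D\subset\C^n$ is convex and contains no complex line. Since $D$ is an intersection of half-spaces, the complex linear forms whose real part is bounded below on $D$ span the dual of $\C^n$. Hence $D$ embeds in a product of $n$ half-planes and is biholomorphic to a bounded domain. By Liouville's theorem a biholomorphism $D\times\C^t\to D'\times\C^{t'}$ induces a biholomorphism $D\to D'$. The hyperbolic factor is therefore a biholomorphic invariant of $\Omega$.

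We shall use the following lemma twice.

\begin{Lem}\label{unipotent}
Let a simply connected nilpotent Lie group act on a real affine space by unipotent affine transformations. If the orbit map of some point has bijective differential, then the action is simply transitive.
\end{Lem}
\begin{Proof}
The orbit of this point is open and its isotropy group is discrete. For a unipotent action, orbits are closed and isotropy groups are connected \cite[\S3.1]{CG}.
\end{Proof}

\subsection{Homogeneous Siegel domains}
All Lie algebras and modules are finite-dimensional, and they are real unless stated otherwise. A bilinear map $\beta$ between modules is \emph{equivariant} if $\zeta\beta(x,y)=\beta(\zeta x,y)+\beta(x,\zeta y)$ for every $\zeta$ in the Lie algebra. We write $\fa$ for the abelian Lie algebra with basis $H_1,\dots,H_r$ and $\varepsilon_1,\dots,\varepsilon_r$ for the dual basis.

The next statement combines the theorem of Vinberg, Gindikin and Piatetski-Shapiro \cite{VGPS} with the root decomposition of a normal $j$-algebra, see \cite[Ch.~2]{PS} or \cite{RV}.

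\begin{The}\label{siegel}
Every bounded homogeneous domain is biholomorphic to a convex domain
\[D=\{(z,u)\in V_\C\times U \mid \im z-\Phi(u,u)\in C\},\]
given by data of the following kind.
\begin{itemize}
\item[1.] A Lie algebra $\fh=\fa\ltimes\bigoplus_{k<l}\fh_{kl}$, where $\fa$ acts on $\fh_{kl}$ with weight $\varepsilon_k-\varepsilon_l$.
\item[2.] An $\fh$-module $V=\bigoplus_{k\leqslant l}V_{kl}$, where $V_{kl}$ has weight $\varepsilon_k+\varepsilon_l$ and $V_{kk}=\R E_k$. For $k<l$ the map $x\mapsto xE_l$ is a bijection $\fh_{kl}\to V_{kl}$, and $x(xE_l)$ is a positive multiple of $E_k$ if $x\neq0$.
\item[3.] A complex $\fh$-module $U=\bigoplus_kU_k$, where $U_k$ has weight $\varepsilon_k$, and an equivariant Hermitian map $\Phi:U\times U\to V_\C$.
\item[4.] An open convex cone $C\subset V$ containing $E_1+\dots+E_r$, on which the simply connected group with Lie algebra $\fh$ acts simply transitively.
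\end{itemize}
\end{The}

Following Vinberg and Rothaus \cite{Ro}, one can build the pair $(\fh,V)$ by adding one index at a time.

\begin{Def}\label{extension}
Let $\fg$ be a Lie algebra and $R$ a $\fg$-module. We set
\[\fg[R]=(\fg\oplus\R H)\ltimes R,\]
where $R$ is abelian and $H$ commutes with $\fg$ and acts on $R$ by $-1$. If $Q:R\times R\to B$ is a symmetric equivariant map to a $\fg$-module $B$, we define the $\fg[R]$-module
\[B[Q]=B\oplus R\oplus\R E\]
as follows. The algebra $\fg$ acts as given on $B$ and $R$, and kills $E$. The element $H$ acts on the three summands by $0$, $1$ and $2$. An element $x$ of the ideal $R$ sends $E$ to $x$, sends $y\in R$ to $Q(x,y)$, and kills $B$.
\end{Def}

A $\fg$-module is regarded as a $\fg[R]$-module by letting $H$ and $R$ act by zero. In this way $B$ is a submodule of $B[Q]$.

For $0\leqslant m\leqslant r$ let $\fa_m$ be the span of $H_1,\dots,H_m$, and put
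\[\fh_m=\fa_m\ltimes\bigoplus_{k<l\leqslant m}\fh_{kl},\qquad V_m=\bigoplus_{k\leqslant l\leqslant m}V_{kl}.\]
Fix $m\geqslant 1$ and let $R=\bigoplus_{k<m}\fh_{km}$. Comparison of weights shows that $R$ is an abelian ideal of $\fh_m$, that $R$ kills $V_{m-1}$, and that $\fh_{m-1}$ kills $E_m$. Thus $Q(x,y)=x(yE_m)$ is a symmetric $\fh_{m-1}$-equivariant map $R\times R\to V_{m-1}$. Identifying $R$ with $RE_m$, we get
\begin{equation}\label{step}
\fh_m=\fh_{m-1}[R],\qquad V_m=V_{m-1}[Q].
\end{equation}
Let $\langle x,y\rangle$ be the sum of the coefficients of $E_1,\dots,E_{m-1}$ in $Q(x,y)$. By part~2 of Theorem~\ref{siegel} this is a Euclidean scalar product on $R$. In particular $Q(x,R)=0$ implies $x=0$.

\section{A rational group acting on $D\times\C^s$}\label{rational}

\noindent In this section $D$ is a domain of dimension $n\geqslant1$ given as in Theorem~\ref{siegel}.

\subsection{Rational models}
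A \emph{$\Q$-form} of a real vector space is the $\Q$-span of a basis. For a Lie algebra we require it to be closed under the bracket. Once a $\Q$-form of the algebra is fixed, a module is called \emph{rational} if it has a $\Q$-form stable under that of the algebra. A module $M$ over a Lie algebra containing $\fa_m$ is called \emph{linear} if $M=M_1\oplus\dots\oplus M_m$, where $\fa_m$ acts on $M_k$ with weight $\varepsilon_k$.

\begin{Def}\label{model}
A \textbf{rational model of level $m$} consists of
\begin{itemize}
\item a Lie algebra $\fg=\fa_m\ltimes\ff$, where $\ff$ is a sum of weight spaces of weights $\varepsilon_k-\varepsilon_l$ with $k<l$, and a surjective homomorphism $\pi:\fg\to\fh_m$ which is the identity on $\fa_m$;
\item linear $\fg$-modules $P_1,\dots,P_m$ and vectors $e_k\in P_k$ of weight $\varepsilon_k$;
\item a $\fg$-module $B$ which is a sum of weight spaces of weights $\varepsilon_k+\varepsilon_l$, a homomorphism $q:B\to V_m$, a submodule $W\subset\ker q$, and a vector $b\in B$ with $q(b)=E_1+\dots+E_m$,
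\end{itemize}
subject to the following conditions.
\begin{enumerate}
\item[a)] For every linear module $M$ and every $v\in M_k$ there is a unique homomorphism $\varphi_v:P_k\to M$ with $\varphi_v(e_k)=v$.
\item[b)] Every equivariant bilinear map $P_k\times P_l\to V_m$ lifts through $q$ to an equivariant bilinear map $P_k\times P_l\to B$.
\item[c)] The map $\fg\to B/W$ induced by $\zeta\mapsto\zeta b$ is bijective.
\item[d)] The algebra $\fg$ has a $\Q$-form containing $H_1,\dots,H_m$, for which the modules $P_k$, $B$ and $W$ are rational.
\end{enumerate}
\end{Def}

The maps $\pi$ and $q$ and the inclusion $W\subset B$ are \emph{not} required to respect the $\Q$-forms. This freedom leaves room for the moduli of $D$.

Suppose that a rational model of level $m$ is given. For a linear module $R$ put
\[\wt R=\bigoplus_kP_k\otimes R_k,\qquad p:\wt R\to R,\quad p(\xi\otimes v)=\varphi_v(\xi),\]
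where $\fg$ acts on the first factors. Then $\wt R$ is linear and $p$ is a surjective homomorphism. An endomorphism $\theta$ of $R$ preserves each $R_k$, so it acts on $\wt R$ through the second factors. Since $\varphi_{\theta v}=\theta\varphi_v$, we have $p\theta=\theta p$.

We call a real algebra with involution \emph{standard} if it is isomorphic to a finite product of matrix algebras over $\R$, $\C$ or the quaternions, with conjugate transposition. Every unital algebra of endomorphisms of a Euclidean space which is stable under taking adjoints is standard. This is the classification of finite-dimensional real $C^*$-algebras \cite{Go}.

\begin{Lem}\label{lift}
Let $R$ be a linear module and $Q:R\times R\to V_m$ a symmetric equivariant map. Let $\cE$ be a unital algebra of endomorphisms of $R$, standard for an involution $*$, such that $Q(\theta x,y)=Q(x,\theta^*y)$ for all $\theta\in\cE$. Set
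\[T=\Sym^2\wt R\,\big/\,\mathrm{span}\{\theta x\cdot y-x\cdot\theta^*y\mid x,y\in\wt R,\ \theta\in\cE\},\]
and let $\tau:\wt R\times\wt R\to T$ be the natural map. Then:
\begin{itemize}
\item[1.] The modules $\wt R$ and $T$ are rational, with $\Q$-forms for which $\tau$ is defined over $\Q$.
\item[2.] There is a homomorphism $\lambda:T\to B$ with $q\lambda\tau(x,y)=Q(px,py)$.
\end{itemize}
\end{Lem}
\begin{Proof}
The matrices with entries in $\Q$, in $\Q(i)$ or in the rational quaternions form a $*$-stable $\Q$-form $\cE_\Q$ of $\cE$. Each $\cE$-module $R_k$ is a direct sum of modules of column vectors, and so has a $\Q$-form stable under $\cE_\Q$. Together with the $\Q$-forms of the $P_k$ this gives a $\Q$-form of $\wt R$. The relations defining $T$ form a submodule spanned by rational vectors. This proves the first assertion.

By b), for each pair $(k,l)$ we can choose a linear map $s_{kl}$ which assigns to every equivariant bilinear map $P_k\times P_l\to V_m$ an equivariant lift to $B$. Define $\wt Q:\wt R\times\wt R\to B$ by
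\[\wt Q(\xi\otimes v,\xi'\otimes v')=s_{kl}\bigl(Q\circ(\varphi_v\times\varphi_{v'})\bigr)(\xi,\xi'),\qquad v\in R_k,\ v'\in R_l.\]
This map is equivariant, and $q\wt Q(x,y)=Q(px,py)$. For $\theta\in\cE$ we have $Q\circ(\varphi_{\theta v}\times\varphi_{v'})=Q\circ(\varphi_v\times\varphi_{\theta^*v'})$, whence $\wt Q(\theta x,y)=\wt Q(x,\theta^*y)$. Applying this to $\theta^*$ shows that the transpose of $\wt Q$ satisfies the same identity. The symmetrization of $\wt Q$ therefore factors through $T$, and it defines $\lambda$.
\end{Proof}

\begin{Prop}\label{models}
There is a rational model of every level $m\leqslant r$.
\end{Prop}
\begin{Proof}
At level $0$ we take everything to be zero. Suppose that $(\fg,\pi,P_k,B,q,W,b)$ is a model of level $m-1$, and let $R$ and $Q$ be as in (\ref{step}). Through $\pi$, the space $R$ is a linear $\fg$-module.

Let $\cE$ be the algebra of all endomorphisms $\theta$ of the module $R$ for which there is an endomorphism $\theta^*$ with $Q(\theta x,y)=Q(x,\theta^*y)$. Then $\theta^*$ is the adjoint of $\theta$ for $\langle\,,\rangle$, and it belongs to $\cE$ because $Q$ is symmetric. So $\cE$ is standard, and Lemma~\ref{lift} provides $\wt R$, $T$, $\tau$ and $\lambda$. We set
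\[\fg^+=\fg[\wt R],\qquad B^+=B\oplus T[\tau]=B\oplus T\oplus\wt R\oplus\R E,\]
\[W^+=W\oplus\{t-\lambda(t)\mid t\in T\},\qquad b^+=b+E.\]
The homomorphism $\pi^+:\fg^+\to\fh_m$ is $\pi$ on $\fg$ and $p$ on $\wt R$, and it identifies $H$ with $H_m$. The map $q^+:B^+\to V_m=V_{m-1}\oplus R\oplus\R E_m$ is $q$ on $B$, $q\lambda$ on $T$ and $p$ on $\wt R$, and it sends $E$ to $E_m$. By Lemma~\ref{lift} it is a homomorphism, and it kills $W^+$.

We keep the modules $P_k$ for $k<m$ and add $P_m=\R e\oplus\wt R$, with $e_m=e$. Here $\fg$ kills $e$ and acts as given on $\wt R$. We put $He=e$ and $xe=x$ for $x$ in the ideal $\wt R$. Both $H$ and this ideal kill the summand $\wt R$ of $P_m$.

The weights are as required, and we check the four conditions.

\smallskip
\emph{Condition} a). Let $M$ be a linear $\fg^+$-module. Comparison of weights shows that $M_1\oplus\dots\oplus M_{m-1}$ is a submodule killed by $H$ and $\wt R$, and that $\fg$ kills $M_m$. For $k<m$ the assertion thus follows from level $m-1$. For $v\in M_m$, the required homomorphism is given by $e\mapsto v$ and $x\mapsto xv$.

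\smallskip
\emph{Condition} b). Let $\beta:P_k\times P_l\to V_m$ be equivariant. If $k,l<m$, then $\beta$ takes its values in the kernel $V_{m-1}$ of $H$, and it lifts to $B$ by induction.

Suppose that $k<l=m$; the case $l<k=m$ follows by transposition. Then $\varphi=\beta(\,\cdot\,,e)$ is a $\fg$-homomorphism $P_k\to R$. Applying $x\in\wt R$ gives $\beta(\xi,x)=Q(px,\varphi\xi)$. By a) we can lift $\varphi$ to a homomorphism $\varphi':P_k\to\wt R$. An equivariant lift of $\beta$ is then
\[\beta'(\xi,e)=\varphi'\xi,\qquad\beta'(\xi,x)=\tau(x,\varphi'\xi).\]

Suppose finally that $k=l=m$. Write $\beta(e,e)=cE_m$. The maps $\varphi_1x=\beta(x,e)$ and $\varphi_2x=\beta(e,x)$ are $\fg$-homomorphisms $\wt R\to R$, and equivariance under $\wt R$ reads
\[c\,p=\varphi_1+\varphi_2,\qquad\beta(x,y)=Q(\varphi_1x,py)=Q(px,\varphi_2y).\]
It is enough to treat symmetric and skew maps. If $\beta$ is symmetric, then $\varphi_1=\varphi_2=\frac c2p$, and a lift is
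\[\beta'(e,e)=cE,\qquad\beta'(x,e)=\beta'(e,x)=\tfrac c2x,\qquad\beta'(x,y)=\tfrac c2\tau(x,y).\]
If $\beta$ is skew, then $c=0$ and $Q(\varphi_1x,py)=-Q(px,\varphi_1y)$. When $px=0$ this gives $Q(\varphi_1x,R)=0$, hence $\varphi_1x=0$. Therefore $\varphi_1=\theta p$ for an endomorphism $\theta$ of $R$, and the same identity shows that $\theta\in\cE$ and $\theta^*=-\theta$. By the definition of $T$ we have $\tau(\theta x,y)=-\tau(x,\theta y)$. This is exactly what is needed for the lift
\[\beta'(e,e)=0,\qquad\beta'(x,e)=-\beta'(e,x)=\theta x,\qquad\beta'(x,y)=\tau(\theta x,y)\]
to be equivariant.

\smallskip
\emph{Condition} c). We have $B^+/W^+=(B/W)\oplus\wt R\oplus\R E$, and $(\zeta+sH+x)b^+=\zeta b+x+2sE$ for $\zeta\in\fg$, $s\in\R$ and $x\in\wt R$.

\smallskip
\emph{Condition} d). Apart from the rational objects of level $m-1$, the definitions of $\fg^+$, $P_m$ and $B^+$ involve only $\wt R$, $T$ and $\tau$. These are rational by Lemma~\ref{lift}. The module $W^+$ is isomorphic to $W\oplus T$, so it is rational too.
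\end{Proof}

\subsection{The complex structure}
The submodule $W$ obstructs the existence of an open orbit in $B$. Since it is rational, we can double it and so turn it into a complex module.

\begin{Prop}\label{group}
There are a convex domain $\Omega_0$, linearly isomorphic to $D\times\C^s$ for some $s$, and a simply connected Lie group $S=A\ltimes N$ with Lie algebra $\fa\ltimes\fn$, such that:
\begin{itemize}
\item[1.] The group $S$ acts simply transitively on $\Omega_0$ by complex affine transformations.
\item[2.] The algebra $\fn$ has a basis of weight vectors with rational structure constants. The weights lie in $\bigoplus\Z\varepsilon_k$, and they are all positive on some $\delta\in\fa$. In particular $\fn$ is nilpotent.
\item[3.] No tangent space of an $N$-orbit is contained in a complex hyperplane.
\end{itemize}
For fixed $n$, the algebra $\fn$ with its weights and its $\Q$-form can be taken from a finite list.
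\end{Prop}
\begin{Proof}
Take a rational model of level $r$. Apply Lemma~\ref{lift} to $R=U$, $Q=\re\Phi$ and $\cE=\C$ with complex conjugation. We obtain a complex module $\wt U$ with a $\Q$-form stable under $i$, a complex linear surjection $p:\wt U\to U$, and $T$, $\tau$, $\lambda$, with $\tau(iu,u')=-\tau(u,iu')$. Put
\[W_1=W\oplus\{t-\lambda(t)\mid t\in T\}\subset B\oplus T.\]
This module is isomorphic to $W\oplus T$. Let $W_2$ be another copy of $W\oplus T$, and set
\[Z=B\oplus T\oplus W_2,\qquad W'=W_1\oplus W_2\subset Z.\]
The module $Z$ is rational. We extend $q$ to $Z$ by $q\lambda$ on $T$ and by zero on $W_2$. Then $q$ kills $W'$, we have $q\tau(u,u')=\re\Phi(pu,pu')$, and $Z/W'\cong B/W$. As $W_1\cong W_2$, there is a complex structure $J$ on $W'$ which commutes with $\fg$.

Consider the complex $\fg$-module
\[Z^c=Z_\C\big/\{w+iJw\mid w\in W'\}.\]
The space $Z$ embeds in $Z^c$ and spans it over $\C$. In $Z^c$ we have $iw=Jw$ for $w\in W'$. Hence the imaginary part induces a surjection $\im:Z^c\to Z/W'$ with kernel $Z$. The map $q$ is onto $V$, because $q(\fg b)=\fh(E_1+\dots+E_r)=V$. It induces a complex linear surjection $Z^c\to V_\C$.

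Let $\Omega_0$ be the inverse image of $D$ under $(q,p):Z^c\times\wt U\to V_\C\times U$. It is linearly isomorphic to $D\times\C^s$. Define
\[\rho:Z^c\times\wt U\to Z/W',\qquad\rho(z,u)=\im z-\tau(u,u),\]
and let $\wt C\subset Z/W'$ be the inverse image of $C$ under $q$. Then $\Omega_0=\rho^{-1}(\wt C)$.

Let $\Psi(u,u')=\tau(u,u')+i\tau(u,iu')$ be the Hermitian map with real part $\tau$. Let $N_1$ be the group $Z\times\wt U$ with the law
\[(x,v)(x',v')=(x+x'+2\tau(v,iv'),\,v+v').\]
It acts on $Z^c\times\wt U$ by the complex affine transformations
\[(x,v)\cdot(z,u)=\bigl(z+x+2i\Psi(u,v)+i\Psi(v,v),\ u+v\bigr).\]
These preserve $\rho$. Every point can be moved to one with $u=0$, and such points in a given fibre of $\rho$ form a coset of $Z$. So $N_1$ is simply transitive on each fibre of $\rho$.

The simply connected group $G$ with Lie algebra $\fg$ acts complex linearly on $Z^c\times\wt U$ and acts on $N_1$ by automorphisms. This gives an action of $S=G\ltimes N_1$, for which $\rho$ is $G$-equivariant. To prove the first assertion, it remains to see that $G$ is simply transitive on $\wt C$.

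By part~4 of Theorem~\ref{siegel}, it is enough to show that the group $\exp(\ker\pi)$ is simply transitive on the affine subspace of $Z/W'$ lying over $E_1+\dots+E_r$. Since $\ker\pi\subset\ff$, this action is unipotent. By c) the subspace has dimension $\dim\fg-\dim\fh=\dim\ker\pi$, and the orbit map of $b$ has injective differential. Lemma~\ref{unipotent} applies.

Let $\fn=\ff\ltimes(Z\oplus\wt U)$. The bracket on $\wt U$ is $[v,v']=4\tau(v,iv')$, so the $\Q$-forms of $\ff$, $Z$ and $\wt U$ give one of $\fn$. It is spanned by weight vectors because the $H_k$ act rationally. The weights are of the form $\varepsilon_k-\varepsilon_l$ with $k<l$, or $\varepsilon_k$, or $\varepsilon_k+\varepsilon_l$. All are positive on $\delta=\sum_k(r+1-k)H_k$. This proves the second assertion. The third one holds because the tangent space of an $N_1$-orbit contains $Z$ and projects onto $\wt U$.

Finally, at each step the rational objects are determined up to isomorphism by those of the previous step, the type of the standard algebra $\cE$, and the multiplicities of its simple modules in the spaces $R_k$. There are at most $n+1$ steps, and $\dim R\leqslant2n$ in each. So there are finitely many possibilities.
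\end{Proof}

\section{Manifolds of OT type over a homogeneous domain}\label{manifolds}

\subsection{Construction of the manifolds}
We fix a cubic field $K$ with one real embedding $\sigma_1$ and a pair of complex embeddings $\sigma_2,\bar\sigma_2$. We also fix a unit $\eta\in\OK$ with $\sigma_1(\eta)=e^\alpha$, where $\alpha>0$, and a complex number $c$ with $\sigma_2(\eta)=e^{c\alpha}$. Since $\eta$ has norm $1$, we have $\re c=-\frac12$.

\begin{The}\label{existence}
Let $D$ be a bounded homogeneous domain of dimension $n\geqslant1$. Then there is a manifold $X$ of OT type with hyperbolic factor $D$ and polycyclic fundamental group. It is a solvmanifold $\Gamma\backslash\cG$ with a left-invariant complex structure, and for fixed $n$ the pair $(\cG,\Gamma)$ can be taken from a finite list.
\end{The}
\begin{Proof}
Let $\Omega_0$, $S=A\ltimes N$ and $\delta$ be as in Proposition~\ref{group}. Let $N_\C$ be the simply connected group with Lie algebra $\fn_\C$. We define
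\[\cG=A\ltimes(N\times N_\C),\]
where $h\in\fa$ acts on $\fn$ by $\ad h$ and on $\fn_\C$ by $c\ad h$.

The group $N_\C$ acts by the adjoint representation on the complex affine space $\delta+\fn_\C\subset\fa_\C\ltimes\fn_\C$; this is Scheuneman's construction \cite{Sc}. Since $\ad\delta$ is invertible on $\fn_\C$, the action is simply transitive by Lemma~\ref{unipotent}. It extends to $\cG$ if we let $\exp h\in A$ act by $\exp(c\ad h)$ and $N$ act trivially. The group $\cG$ also acts on $\Omega_0$, through $\cG/N_\C=S$. We obtain a simply transitive action of $\cG$, by complex affine transformations, on the convex domain
\[\Omega=\Omega_0\times(\delta+\fn_\C)\cong D\times\C^t.\]

Take a basis $x_1,\dots,x_d$ of $\fn$ as in Proposition~\ref{group}. After multiplying it by a sufficiently divisible integer, we may assume that the Campbell--Hausdorff product is given in this basis by polynomials with integer coefficients. Then
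\[\Lambda=\Bigl\{\Bigl(\exp\sum_j\sigma_1(a_j)x_j,\ \exp\sum_j\sigma_2(a_j)x_j\Bigr)\ \Big|\ a_1,\dots,a_d\in\OK\Bigr\}\]
is a subgroup of $N\times N_\C$. Its logarithm is a lattice in the real vector space $\fn\oplus\fn_\C$, because $(\sigma_1,\sigma_2)(\OK)$ is a lattice in $\R\times\C$. Hence $\Lambda$ is discrete and cocompact \cite[Ch.~II]{Ra}.

If $x_j$ has weight $\mu$, then $\exp(\alpha H_k)$ multiplies the coordinate $a_j$ by the unit $\eta^{\mu(H_k)}$. The elements $\exp(\alpha H_k)$ therefore normalize $\Lambda$, and together with it they generate a polycyclic cocompact lattice $\Gamma\cong\Z^r\ltimes\Lambda$ of $\cG$. We set $X=\Gamma\backslash\Omega\cong\Gamma\backslash\cG$. The construction of $(\cG,\Gamma)$ uses only the algebra $\fn$ with its weights and its $\Q$-form, which gives the last assertion.
\end{Proof}

\begin{Rem}
\emph{If the data of Theorem~\ref{siegel} are defined over $\Q$, then Proposition~\ref{group} holds with $\Omega_0=D$ and the usual solvable group of $D$, so one can take $t=n$. For $D=\H$ this gives an Inoue surface. For the non-symmetric domain
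\[\{(z,u)\in\Sym_2(\C)\times\C\mid\im z-\mathrm{diag}(|u|^2,0)>0\}\]
of Piatetski-Shapiro it gives a compact manifold of dimension $8$.}
\end{Rem}

\subsection{Algebraic dimension}
We combine exact semipositive forms with a density argument, in the spirit of \cite{OV}. Our forms have bidimension $(1,1)$ rather than bidegree $(1,1)$.

\begin{The}\label{nohyp}
The manifold $X$ constructed in Theorem~\ref{existence} contains no complex hypersurface. In particular every meromorphic function on $X$ is constant.
\end{The}
\begin{Proof}
Identify $\cG$ with $\Omega$ by the orbit map of a point $(o,\delta)$. The left-invariant vector fields on $\cG$ descend to $X$. Those coming from $\fn_\C$ span the tangent spaces of the fibres of $\Omega\to\Omega_0$. On them the complex structure of $X$ is multiplication by $i$, since $x\mapsto[x,\delta]$ is complex linear. Let $\vol$ be a positive left-invariant volume form. The group $\cG$ has a lattice and is thus unimodular, so all left-invariant vector fields preserve $\vol$.

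Let $x\in\fn_\C$ be a non-zero vector of weight $\mu$, and consider the form $\psi=\iota_{ix}\iota_x\vol$ on $X$. It is closed, because $x$ and $ix$ commute and preserve $\vol$. In the Lie algebra of $\cG$, the element $\delta$ acts on $\C x$ by the scalar $c\mu(\delta)$. Therefore
\[d(\iota_\delta\psi)=\mathcal L_\delta\psi=2\re\bigl(c\mu(\delta)\bigr)\psi=-\mu(\delta)\psi,\]
and $\psi$ is exact. Its restriction to a complex hyperplane in a tangent space is a non-negative volume element, which vanishes precisely when the hyperplane contains $x$.

Suppose that $Y\subset X$ is a hypersurface. Stokes' theorem gives $\int_Y\psi=0$, so $x$ is tangent to $Y$ at every regular point. The weight vectors span $\fn_\C$. Hence the inverse image of $Y$ in $\Omega$ is tangent to the fibres of $\Omega\to\Omega_0$, and has the form $Y_0\times(\delta+\fn_\C)$ for a hypersurface $Y_0\subset\Omega_0$.

The closed set $Y_0$ is invariant under the projection of $\Lambda$ to $N$. This projection is dense, since $\sigma_1(\OK)$ is dense in $\R$. So $Y_0$ is $N$-invariant. At a regular point of $Y_0$ this contradicts part~3 of Proposition~\ref{group}.
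\end{Proof}

\noindent\textbf{Applications}

\begin{Cor}
There is a compact solvmanifold which carries a continuum of left-invariant complex structures without hypersurfaces, whose universal covers are convex domains and are pairwise non-biholomorphic.
\end{Cor}
\begin{Proof}
There is a continuum of pairwise non-biholomorphic bounded homogeneous domains of dimension $7$, see \cite{PS}. Theorem~\ref{existence} distributes them among finitely many solvmanifolds, and the universal cover determines its hyperbolic factor.
\end{Proof}

\begin{Cor}
If $M$ is a simply connected homogeneous K\"ahler manifold, then $M\times\C^t$ is the universal cover of a compact complex manifold for some $t$.
\end{Cor}
\begin{Proof}
By the theorem of Dorfmeister and Nakajima \cite{DN}, $M$ is biholomorphic to the product of a bounded homogeneous domain, a vector space and a flag manifold. Apply Theorem~\ref{existence} to the first factor and divide the second by a lattice.
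\end{Proof}

\section{Homogeneity of the hyperbolic factor}\label{converse}

\noindent Let $\Omega'\subset\R^d$ be a convex domain containing no line. We identify it with $\Omega'\times\{1\}\subset\R^{d+1}$ and regard affine transformations as elements of $\mathrm{GL}_{d+1}(\R)$. The open convex cone $\cC=\R_{>0}\,\Omega'$ has no line in its closure. Write $x\leqslant y$ if $y-x\in\overline{\cC}$. It is classical that the linear automorphisms of $\cC$ form a closed group which acts properly on $\cC$, see \cite{Ve}.

The first part of the next lemma is due to Vey \cite{Ve}. The second uses a displacement argument familiar from Hilbert geometry.

\begin{Lem}\label{convex}
Let $G_1$ be a closed group of affine automorphisms of $\Omega'$ such that $\Omega'/G_1$ is compact.
\begin{itemize}
\item[1.] The only non-empty $G_1$-invariant open convex subset of $\Omega'$ is $\Omega'$ itself.
\item[2.] If $u\in G_1$ is unipotent, then $\log u$ belongs to the Lie algebra of $G_1$.
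\end{itemize}
\end{Lem}
\begin{Proof}
Let $\cC'$ be the cone over a subset as in the first assertion. By cocompactness there is a constant $\kappa$ such that for every $y\in\cC$ some $z\in\cC'$ satisfies $y\leqslant z\leqslant\kappa y$. Let $y$ tend to a vector $v$ spanning an extreme ray of $\overline{\cC}$. The corresponding vectors $z$ stay bounded. A limit of them lies between $v$ and $\kappa v$, and so is a positive multiple of $v$. Thus $\overline{\cC'}$ contains all extreme rays of $\overline{\cC}$. The two open convex cones have the same closure, so they are equal.

For the second assertion take $x\in\Omega'$ and $0<s<1$. The powers of $u$ grow polynomially, so the series $\sum_{j\in\Z}s^{|j|}u^jx$ converges in $\cC$. Let $x_s$ be the multiple of its sum which lies in $\Omega'$. Comparing coefficients gives
\[s\,x_s\leqslant ux_s\leqslant s^{-1}x_s.\]
Choose $g_s\in G_1$ such that $g_sx_s$ stays in a compact subset of $\Omega'$. By properness, along a sequence $s\to1$ the elements $u_s=g_sug_s^{-1}$ converge to an element of $G_1$ which fixes a point of $\Omega'$. This limit is unipotent and lies in a compact group, so it is the identity. Since $G_1$ is closed, $\log u_s$ belongs to its Lie algebra as soon as $u_s$ is close enough to the identity. The same then holds for the conjugate $\log u$.
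\end{Proof}

\begin{Prop}\label{homogeneous}
Let $\Omega\subset\C^m$ be a convex domain on which a solvable group $\Gamma$ of complex affine transformations acts cocompactly. Then the complex affine automorphisms of $\Omega$ act transitively on $\Omega$.
\end{Prop}
\begin{Proof}
Let $L$ be as in Section~\ref{prelim}. Then $\Omega$ is the inverse image of a convex domain $\Omega'\subset\C^m/L$ containing no line. Let $\Gamma^*$ be the identity component, in the usual topology, of the real Zariski closure of $\Gamma$. It is a solvable group of complex affine transformations whose linear parts preserve $L$. After passing to a subgroup of finite index we may assume that $\Gamma\subset\Gamma^*$; the Zariski closure of $\Gamma$ still contains $\Gamma^*$.

The image $G_2$ of $\Gamma^*$ in the affine group of $\C^m/L$ is the identity component of an algebraic group, hence closed. Let $G_1\subset G_2$ be the stabilizer of $\Omega'$. It is closed and contains the image of $\Gamma$, so it acts cocompactly on $\Omega'$. We claim that $G_1=G_2$.

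By Lie's theorem $G_2$ is triangularizable over $\C$. So the unipotent elements of $G_1$ form a closed subgroup $G_u$, which contains all commutators of $G_1$. By part~2 of Lemma~\ref{convex} it is connected, and a connected unipotent group is Zariski closed. As the image of $\Gamma$ is Zariski dense in $G_2$, the group $G_u$ contains all commutators of $G_2$. Therefore $G_1$ is normal in $G_2$.

For $g\in G_2$ close to the identity, the set $\Omega'\cap g\Omega'$ is thus non-empty, open, convex and $G_1$-invariant. Part~1 of Lemma~\ref{convex} gives $\Omega'\subset g\Omega'$. The same holds for $g^{-1}$, so $g\in G_1$. Since $G_2$ is connected, the claim follows.

Now the connected Lie group $G_2$ acts properly and cocompactly on $\Omega'$. By the global slice theorem of Abels \cite{Ab}, $\Omega'$ is equivariantly diffeomorphic to $G_2\times_{K_2}\Sigma$, where $K_2$ is a maximal compact subgroup and $\Sigma$ is a $K_2$-invariant submanifold. Cocompactness implies that $\Sigma$ is a closed manifold. It is contractible, because $\Omega'$ and $G_2/K_2$ are. Hence $\Sigma$ is a point, and $G_2$ is transitive on $\Omega'$. So $\Gamma^*$ preserves $\Omega$, and together with the translations by $L$ it acts transitively.
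\end{Proof}

\begin{The}\label{classification}
A complex manifold is biholomorphic to the hyperbolic factor of a manifold of OT type if and only if it is biholomorphic to a bounded homogeneous domain.
\end{The}
\begin{Proof}
If $\Omega=D\times\C^t$ is the universal cover of a manifold of OT type, then $\Omega$ is homogeneous by Proposition~\ref{homogeneous}. Its automorphisms descend to $D$, which is therefore homogeneous, and $D$ is biholomorphic to a bounded domain. The converse is Theorem~\ref{existence}; a point is the hyperbolic factor of a torus.
\end{Proof}

\section{A class of examples with non-solvable group}\label{nonsolv}

\noindent We shall use the following result of Battisti and Oeljeklaus. Recall that a Cousin group is a connected complex Lie group on which all holomorphic functions are constant.

\begin{Lem}[\cite{BO}]\label{cousin}
Let $\mathcal U$ be a domain in a Cousin group $\C^m/\Lambda$ such that the inverse image of $\mathcal U$ in $\C^m$ is convex. Then every non-zero effective divisor on $\mathcal U$ has a non-zero class in $H^2(\mathcal U,\Z)$.
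\end{Lem}

\begin{The}\label{tubes}
Let $C\subset\R^n$ be an open convex cone containing no line. Suppose that a subgroup $\Gamma_0$ of $\mathrm{SL}_n(\Z)$ preserves $C$ and acts cocompactly on its set of rays. Then $(\R^n+iC)\times\C^n$ covers, with affine deck transformations, a compact complex manifold without hypersurfaces.
\end{The}
\begin{Proof}
We may assume that $\Gamma_0$ is torsion-free. With $K$ and $\eta$ as in Section~\ref{manifolds}, the group $\Gamma=(\Gamma_0\times\eta^\Z)\ltimes\OK^n$ acts on $\Omega=(\R^n+iC)\times\C^n$ by
\[(\gamma,\eta^k,a)\cdot(z,w)=\bigl(\sigma_1(\eta)^k\gamma z+\sigma_1(a),\ \sigma_2(\eta)^k\gamma w+\sigma_2(a)\bigr).\]
The subgroup $\OK^n$ acts as a lattice of translations on each fibre of the map $\Omega\to C$, $(z,w)\mapsto\im z$. The group $\Gamma_0\times\sigma_1(\eta)^\Z$ is a discrete torsion-free group of automorphisms of $C$, and it acts cocompactly. Hence $X=\Gamma\backslash\Omega$ is a compact complex manifold.

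By \cite[Lemma~2.4]{OT}, $\C^2/\OK$ is a Cousin group, and so is its $n$-th power. Lemma~\ref{cousin} thus applies to $\mathcal U=\Omega/\OK^n$. A hypersurface of $X$ would give a non-zero $\eta$-invariant class in $H^2(\mathcal U,\Z)=\bigwedge^2\mathrm{Hom}(\OK^n,\Z)$. The eigenvalues of $\eta$ on this group are products of two conjugates of $\eta$. Their moduli are among $e^{2\alpha}$, $e^{\alpha/2}$ and $e^{-\alpha}$, so there is no such class.
\end{Proof}

Kac and Vinberg \cite{KV} found non-homogeneous cones in $\R^3$ which satisfy the hypothesis of Theorem~\ref{tubes}. A homogeneous Siegel domain is affinely homogeneous \cite{KMO}, so the tube over such a cone is not homogeneous. This gives:

\begin{Cor}
There is a compact complex manifold of dimension $6$ without hypersurfaces which is the quotient of a convex domain by a group of affine transformations, and whose hyperbolic factor is not homogeneous. In particular, solvability cannot be omitted from Theorem~\ref{classification}.
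\end{Cor}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. \textbf{212} (1974), 1--19.

\bibitem{BO} L. Battisti and K. Oeljeklaus, \emph{Holomorphic line bundles over domains in Cousin groups and the algebraic dimension of Oeljeklaus--Toma manifolds}, Proc. Edinb. Math. Soc. \textbf{58} (2015), 273--285.

\bibitem{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{CZ} K. Cao and F. Zheng, \emph{A class of compact complex manifolds covered by Lie groups}, arXiv:2612.16757.

\bibitem{CG} L. Corwin and F. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{DN} J. Dorfmeister and K. Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. \textbf{161} (1988), 23--70.

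\bibitem{EP} H. Endo and A. Pajitnov, \emph{On generalized Inoue manifolds}, Proc. Int. Geom. Cent. \textbf{13} (2020), no.~4, 24--39.

\bibitem{FZ} B. Flamencourt and A. Zeghib, \emph{Arithmetic structure of generalized Inoue--Bombieri manifolds}, arXiv:2603.03020.

\bibitem{Fr} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem{Go} K. R. Goodearl, \emph{Notes on real and complex $C^*$-algebras}, Shiva, 1982.

\bibitem{Ha} J. Hano, \emph{On Kaehlerian homogeneous spaces of unimodular Lie groups}, Amer. J. Math. \textbf{79} (1957), 885--900.

\bibitem{In} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{KV} V. G. Kac and E. B. Vinberg, \emph{Quasi-homogeneous cones}, Mat. Zametki \textbf{1} (1967), 347--354.

\bibitem{KMO} W. Kaup, Y. Matsushima and T. Ochiai, \emph{On the automorphisms and equivalences of generalized Siegel domains}, Amer. J. Math. \textbf{92} (1970), 475--498.

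\bibitem{KP} J. Koll\'ar and J. Pardon, \emph{Algebraic varieties with semialgebraic universal cover}, J. Topol. \textbf{5} (2012), 199--212.

\bibitem{LZ} V. Lin and M. Zaidenberg, \emph{Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, arXiv:alg-geom/9611020.

\bibitem{Me} G. Meigniez, \emph{Feuilletages de Lie r\'esolubles}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 801--817.

\bibitem{MO} C. Miebach and K. Oeljeklaus, \emph{Compact complex non-K\"ahler manifolds associated with totally real reciprocal units}, arXiv:2101.00944.

\bibitem{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005), 161--171.

\bibitem{OAI} OpenAI, \emph{Semialgebraic universal covers of normal projective varieties}, preprint, September 2026, github.com/openai/math.

\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Oeljeklaus--Toma manifolds admitting no complex subvarieties}, Math. Res. Lett. \textbf{18} (2011), 747--754.

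\bibitem{Pe} D. Petcu, \emph{A generalization of Inoue surfaces $S^+$}, arXiv:2406.05445.

\bibitem{PS} I. I. Piatetski-Shapiro, \emph{Automorphic functions and the geometry of classical domains}, Gordon and Breach, 1969.

\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RV} H. Rossi and M. Vergne, \emph{Representations of certain solvable Lie groups on Hilbert spaces of holomorphic functions and the application to the holomorphic discrete series of a semisimple Lie group}, J. Funct. Anal. \textbf{13} (1973), 324--389.

\bibitem{Ro} O. S. Rothaus, \emph{The construction of homogeneous convex cones}, Ann. of Math. \textbf{83} (1966), 358--376.

\bibitem{Sc} J. Scheuneman, \emph{Affine structures on three-step nilpotent Lie algebras}, Proc. Amer. Math. Soc. \textbf{46} (1974), 451--454.

\bibitem{Ve} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1970), 641--665.

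\bibitem{VGPS} E. B. Vinberg, S. G. Gindikin and I. I. Piatetski-Shapiro, \emph{Classification and canonical realization of complex bounded homogeneous domains}, Trudy Moskov. Mat. Obshch. \textbf{12} (1963), 359--388.

\end{thebibliography}

\end{document}
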